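# Spatial and temporal turbulent velocity and vorticity power spectra from strongly scattered sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acoustic measurements of turbulent spectra rely on weak scattering, or on a Gaussian or white-noise description of the flow. We show that a narrow beam removes the need for both. Within the parabolic wave equation, and under an explicit condition on the memory of the eddies, the mean cross-spectrum of the sound deflected out of the beam equals its single-scattering value up to an error set by the probed scale. The bound holds for intermittent flows, at any total phase variance and any scintillation strength. At a fixed scattering angle, the smallest admissible ratio of probed to integral scale is the sixth power of that allowed by the Born amplitude formula.

Sound can probe turbulence at a chosen wave number, without seeding and without the Taylor hypothesis. Small eddies, however, call for short waves, and short waves are strongly distorted by the large eddies. Seifer and Steinberg [1,2] obtained spatial and temporal spectra in a von Kármán flow with a wide emitter and a detector array. They used the Born relation between the scattered amplitude and the Fourier transform of the velocity [3]. That relation requires a small total phase fluctuation, whereas at their highest frequency this fluctuation is already about one radian.

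In this Letter we prove that the spectra remain measurable when the total phase fluctuation is arbitrarily large. The emitter is made as narrow as the eddies of interest, and the array records the mean power deflected out of the beam. The result is theoretical, and no experiment or simulation is reported.

Later acoustic experiments were interpreted through single scattering [4] or geometrical acoustics [5]. The Rytov method tolerates large phases but needs weak scintillation. The Markov approximation covers strong scintillation, but takes the medium to be Gaussian and delta-correlated along the beam [6]. Its rigorous versions include non-Gaussian media [7] and the estimation of flow statistics with an array [8]. They are limit theorems for paths of infinitely many correlation lengths, and the error estimates of Ref. [9] assume a Gaussian medium. A laboratory cell spans only a few integral scales, and its dissipation fluctuates coherently over much of the path.

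The picture of single scattering by small eddies on a background of large ones underlies the approximate hybrid methods [10]. Intermittency has been modelled by averaging over fluctuating turbulence parameters [11]. We know of no earlier error bound for intermittent flows at finite path length and arbitrary scattering strength. From Fannjiang [7] we take the use of a conserved norm of the two-point field together with conditional averages, a form of the perturbed test function method [12]. The new step is an expansion ordered by eddy size, which makes the error independent of the integral scale.

Let sound of wave number $k$ and speed $c$ travel from $x=0$ to $x=L$, and let $y\in\mathbb R^2$ be the transverse position. The flow is three-dimensional, statistically homogeneous and stationary, and frozen during each pulse. At small angles and small Mach number the envelope obeys [6]

$$\partial_x\Psi=\frac{i}{2k}\nabla_y^2\Psi-ikV\Psi,\qquad V=v_x/c,\qquad \Psi(0,y)=a(y).\tag{1}$$

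We treat this equation to all orders in $V$.

Let a hat denote the unitary Fourier transform in $y$. The emitter has width $w\ge 1/k$, unit power and angular spectrum $G(p)=|\hat a(p)|^2=w^2G_0(wp)$. We choose a window $F(p)=F_0(wp)\ge0$ outside the beam, so that $FG=0$. The shapes $F_0$ and $G_0$ are fixed Schwartz functions. The measured quantity is

$$P(\tau)=\int F(p)\,\big\langle\hat\Psi^+(L,p)\,\hat\Psi^-(L,p)^*\big\rangle\,d^2p,\tag{2}$$

where $+$ and $-$ label pulses sent at times $t+\tau$ and $t$. Free propagation leaves $P$ unchanged, so no far-field construction is needed.

Define the velocity spectrum by

$$\langle v_x(\mathbf r,t+\tau)\,v_x(0,t)\rangle=\int\Phi(\mathbf K,\tau)e^{i\mathbf K\cdot\mathbf r}d^3K,\qquad \mathbf K=(K_x,q).$$

To first order in Eq. (1), the mode $\mathbf K$ takes $p$ to $p+q$ with amplitude proportional to $k\int_0^Le^{i\Delta x}dx$, where $\Delta=K_x+(2p\cdot q+q^2)/2k$. The other terms through second order are proportional to $G$ and are removed by $F$. The Born value of $P$ is therefore

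$$P_B(\tau)=\frac{k^2}{c^2}\int d^3K\,\Phi(\mathbf K,\tau)\int d^2p\;G(p)F(p+q)\,\frac{4\sin^2(\Delta L/2)}{\Delta^2}.\tag{3}$$

To specify the flow, write $V=\sum_{j=0}^JV_j$ with jointly homogeneous components of zero mean. For $j\ge1$, $V_j$ contains the eddies of size $r_j=2^jw$, up to $r_J=\ell\le L$. The component $V_0$ contains everything at scale $w$ and below. Put $\|X\|_n=\langle|X|^n\rangle^{1/n}$. We assume that three conditions hold for some number $u$, with $u_j=2^{j/3}u$ and fixed constants $C_n$ and $\kappa$.

(a) The large eddies grow no faster than the Kolmogorov law and change little between the two pulses. For $j\ge1$ and $n\ge0$,

$$\|\nabla_y^nV_j^\pm\|_8\le C_nu_jr_j^{-n},\qquad \|\nabla_y^n(V_j^+-V_j^-)\|_8\le C_nu_j\,w\,r_j^{-n-1}.$$

The second bound corresponds to $|\tau|\lesssim w/U$, where $U$ is the sweeping speed.

(b) The small eddies have Mach number of order at most $u$ and no structure finer than the wavelength:

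$$\big\|\max_{|y|\le w}|V_0^\pm|\big\|_8\le u,\qquad \|\nabla_y^nV_0^\pm\|_8\le C_nuk^n.$$

(c) The sign of an eddy is almost unpredictable from $\kappa$ eddy sizes upstream. Let $\bar V_j^\pm(x,\cdot)$ be the conditional mean of $V_j^\pm(x,\cdot)$, given $V^+$ and $V^-$ at all $x'\le x-\kappa r_j$, and given the components with index above $j$ everywhere. Then $\bar V_j^\pm$ obeys (a) or (b) with $u$ replaced by $\alpha u$, where $\alpha=kwu$.

Condition (c) places no limit on the correlations of the eddy amplitudes. For example, take $\mathbf v=\sum_j\nabla\times(a_j\boldsymbol\psi_j)$, with the terms $j\le0$ collected in $V_0$. Let the $\boldsymbol\psi_j$ be independent smooth fields of zero mean and dependence range $r_j$. Each smooth amplitude $a_j$ may depend on an arbitrary independent background, such as a multiplicative cascade. It may also depend on the larger eddies $\boldsymbol\psi_m$ within a distance $r_m$, for instance through their strain. Then $\bar V_j=0$ for $\kappa=3$, because $\boldsymbol\psi_j$ near the plane $x$ is independent of $a_j$ and the conditioning data taken together.

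Our main result is that, under (a)–(c),

$$\boxed{\;|P(\tau)-P_B(\tau)|\le C\beta^3\quad\text{whenever}\quad\beta\equiv ku\sqrt{wL}\le1.\;}\tag{4}$$

Here and below, $C$ depends only on $F_0$, $G_0$, $\kappa$ and finitely many $C_n$. It does not depend on $k$, $L/w$ or $\ell/w$. The parameter $\beta$ measures the phase that the eddies of size $w$ alone imprint along the path. For Kolmogorov scaling $P_B(0)\sim\beta^2$, so the relative error is $O(\beta)$.

To derive Eq. (4), let $\Psi_\xi$ be the field of the emitter displaced sideways by $\xi$, and put

$$\gamma(x;y,\rho)=\int\Psi_\xi^+(x,y+\rho/2)\,\Psi_\xi^-(x,y-\rho/2)^*\,d^2\xi .$$

Equation (1) gives

$$\partial_x\gamma=i(A-B)\gamma,\qquad A=\frac1k\nabla_y\!\cdot\!\nabla_\rho,\qquad B=k\big[V^+(x,y+\rho/2)-V^-(x,y-\rho/2)\big],\tag{5}$$

with initial value $g(\rho)=\int G(p)e^{ip\cdot\rho}d^2p$.

On random functions homogeneous in $y$ we use the scalar product $(h,h')=w^{-2}\int\langle h^*h'\rangle d^2\rho$, with norm $\|h\|$. Both $A$ and $B$ are Hermitian, so $\|\gamma(x)\|\le\|g\|\le C$. For unbounded $V$ one truncates and passes to the weak limit as in Ref. [7], since only this inequality and the weak form of Eq. (5) are needed. The narrow emitter enters here: a plane wave would have $\|g\|=\infty$.

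By homogeneity, the integral over $\xi$ in $\langle\gamma\rangle$ equals an integral over the detector plane for one fixed emitter. Hence $P=(f,\gamma(L))$, where $f$ is defined by $F(p)=w^{-2}\int f^*(\rho)e^{ip\cdot\rho}d^2\rho$. Both $f$ and $g$ are fixed Schwartz functions of $\rho/w$, and $Af=Ag=0$. The argument below uses nothing else about $f$, so it also applies to $f=g$.

Set $\phi=e^{-iAx}\gamma$ and $\tilde B_j(x)=e^{-iAx}B_j(x)e^{iAx}$, where $B_j$ is the part of $B$ due to $V_j$. Then $\partial_x\phi=-i\sum_j\tilde B_j\phi$ and $P=(f,\phi(L))$. For $x<0$ we put $B_j=0$ and $\phi=g$. A *chain* of length $n\le3$ is a function

$$h=\tilde B_{j_n}(x_n)\cdots\tilde B_{j_1}(x_1)f,\qquad j_1>\dots>j_n,\qquad 0<x_i-x_{i+1}<\kappa r_{j_i}.$$

Let $\bar h$ be the same function with $V_{j_n}$ replaced by $\bar V_{j_n}$. Put $b_j=ku\,2^{-2j/3}$ and $H=b_{j_1}\cdots b_{j_n}$. For every $m$ and for $0<x_n-x'<\kappa r_{j_n}$,

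$$\|\bar h\|\le C\alpha H,\qquad \|\tilde B_m(x')h\|\le Cb_mH.\tag{6}$$

We first deduce Eq. (4) from these two bounds and then verify them.

The conditioning data in (c) determine $\phi(x_n-\kappa r_{j_n})$, which depends only on the upstream flow. They also determine every factor of $h$ except $\tilde B_{j_n}$. They are invariant under shifts in $y$, so the conditional average commutes with $e^{iAx}$. Integrating the equation for $\phi$ over a distance $\kappa r_{j_n}$ thus gives the exact identity

$$(h,\phi(x_n))=(\bar h,\phi(x_n-\kappa r_{j_n}))-i\sum_m\int_{x_n-\kappa r_{j_n}}^{x_n}(\tilde B_m(x')h,\phi(x'))\,dx'.\tag{7}$$

The terms with $m<j_n$ contain chains of length $n+1$.

Three geometric sums control the expansion. Since $\alpha=\beta(w/L)^{1/2}$ and $\ell\le L$,

$$\begin{gathered}
b\equiv\sum_jb_j\le Cku,\qquad z\equiv\sum_jb_jr_j\le C\alpha(\ell/w)^{1/3}\le C\beta(w/L)^{1/6},\\
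S\equiv L\sum_j\sum_{m\ge j}b_jr_jb_m\le C\beta^2\sum_j2^{-j/3}\le C\beta^2 .
\end{gathered}\tag{8}$$

It follows that $\alpha Lb\le C\beta^2$ and $Lbz^3\le C\beta^4$. The latter bound explains why three steps are needed: $z^3$ cancels the factor $(L/w)^{1/2}$ in $Lb$.

We start from

$$(f,\phi(L))=(f,g)-i\sum_j\int_0^L(\tilde B_j(x_1)f,\phi(x_1))\,dx_1$$

and apply Eq. (7) in turn to the chains of lengths one, two and three. Let $d=\max_{x\le L}\|\phi(x)-g\|$. By Eqs. (6) and (8), the terms left over are bounded as follows.

1. For $n=1$ we have $(\bar h,g)=0$, because $V_j$ has zero mean. The terms with $\bar h$ therefore total at most $C\alpha Lb\,d\le C\beta^2d$.
2. For $n=1$ the terms with $m\ge j_1$ form a linear functional $Q[\phi]$. It obeys $|Q[g]|\le CS$ and $|Q[\phi]-Q[g]|\le CSd$.
3. For $n=2$ and $n=3$ the terms with $\bar h$ total at most $C\alpha Lb(z+z^2)\le C\beta^3$.
4. For $n=2$ the terms with $m\ge j_2$ total at most $CSz\le C\beta^3$.
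5. For $n=3$ all the integral terms total at most $CLbz^3\le C\beta^4$.

Therefore

$$(f,\phi(L))=(f,g)+Q[g]+O(\beta^2d+\beta^3),\qquad |Q[g]|\le C\beta^2.\tag{9}$$

The same bounds hold when the integration stops at any $x\le L$. Taking $f=g$ and using $d\le2\|g\|$, we find

$$\|\phi(x)-g\|^2\le2\,\mathrm{Re}\,(g,g-\phi(x))\le C\beta^2 .$$

Thus $d\le C\beta$, and the error in Eq. (9) is $O(\beta^3)$.

For the Born value put $\phi_1(x)=g-i\sum_j\int_0^x\tilde B_jg\,dx'$, so that

$$P_B=(f,g)-i\sum_j\int_0^L(\tilde B_jf,\phi_1)\,dx .$$

Equation (7) holds for $\phi_1$, with $g$ in place of $\phi$ under the integral. One application produces the terms of item 1, the quantity $Q[g]$, and chains of length two paired with $g$. For these chains $(h,g)=(\bar h,g)$, and their total is at most $C\alpha Lbz\le C\beta^3$. So $P_B$ also satisfies Eq. (9), with $d_1=\max_x\|\phi_1-g\|$ in place of $d$.

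For $f=g$ and path length $x$, expanding the square gives $\|\phi_1(x)-g\|^2=2\,\mathrm{Re}\,[(g,g)-P_B]$. Hence $d_1^2\le C\beta^2(1+d_1)$, which implies $d_1\le C\beta$. Subtracting the two expansions gives Eq. (4).

It remains to verify Eq. (6). Apart from a final unitary factor, a chain is built by alternately multiplying by $B_{j_i}$ and applying $e^{-iAs}$ with $0<s<\kappa r_{j_i}$. We say that a function $X$ containing $n$ factors $B_j$ has *size $H$ at scale $r$* if, for all $\mu,\nu,N$,

$$\|(r\nabla_y)^\mu(w\nabla_\rho)^\nu X(y,\rho)\|_{8/n}\le C_{\mu\nu N}\,H\,(1+|\rho|/w)^{-N}.\tag{10}$$

The function $f$ has size 1 at every scale. For $j\ge1$, condition (a) and the mean value theorem give

$$\|(r_j\nabla_y)^\mu(w\nabla_\rho)^\nu B_j\|_8\le C_{\mu\nu}\,b_j(1+|\rho|/w).\tag{11}$$

By (b), this also holds for $j=0$ when $\mu=\nu=0$. By the Leibniz rule and Hölder's inequality, multiplication by $B_j$ with $j\ge1$ turns size $H$ at a scale $r\ge r_j$ into size $b_jH$ at scale $r_j$.

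Propagation over $s\le\kappa r$ preserves size at scale $r$. Indeed, in the variables $y/r$ and $\rho/w$, the operator $e^{-iAs}$ is the Fourier multiplier $e^{i\lambda q\cdot p}$ with $\lambda=s/(krw)\le\kappa$. Write it as $(1-\nabla^2)^M$ followed by the multiplier $e^{i\lambda q\cdot p}(1+q^2+p^2)^{-M}$. For $2M>N+9$ this multiplier has integrable derivatives through order $N+5$. Its kernel in $\mathbb R^4$ therefore decays with power $N+5$, uniformly in $\lambda$. Minkowski's inequality then preserves Eq. (10).

These two rules and Hölder's inequality give the first bound in Eq. (6), because the last factor of $\bar h$ obeys Eq. (11) with an extra $\alpha$. They also give the second bound when $j_n\ge1$, since at most four factors occur.

When $j_n=0$ the last factor is rough, and we must bound $B_me^{-iAs}X$ for $s\le\kappa w$. Since $kw\ge1$, condition (b) and Eq. (10) give

$$\|(1-\nabla^2/k^2)^MX\|_{8/3}\le CH(1+|\rho|/w)^{-N},$$

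where $\nabla$ acts on all four variables. The complementary multiplier is $e^{isq\cdot p/k}[1+(q^2+p^2)/k^2]^{-M}$. Its derivatives of order $\nu\le2M$ are bounded by $Cw^\nu$. By Plancherel's theorem, so are the $L^2$ norms of its $\nu$-fold commutators with the coordinates. Its norm between two cubes of side $w$, a distance $D$ apart, is consequently at most $C(1+D/w)^{-2M}$.

We sum over cubes and use Minkowski's inequality, with $M$ large. The root mean square of $e^{-iAs}X$ on a cube centred at $(y,\rho)$ then has $\|\cdot\|_{8/3}$ norm at most $CH(1+|\rho|/w)^{-N}$. The maximum of $|B_m|$ on that cube has $\|\cdot\|_8$ norm at most $Cb_m(1+|\rho|/w)$. This follows from (b) for $m=0$, and from Eq. (11) and the Sobolev inequality for $m\ge1$. Hölder's inequality with $\tfrac18+\tfrac38=\tfrac12$, followed by a sum over the cubes in $\rho$, gives Eq. (6). This completes the derivation of Eq. (4).

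The measurement needs little change to the set-up of Refs. [1,2]. Since $P$ is linear in $G$ and depends on the emitter only through $G$, a wide transducer rocked through small angles can replace the narrow one. The value of $w$ is then chosen in the data analysis. Only mean products of signals a few $w$ apart matter, so a short array can be stepped across the beam in separate runs. A linear array suffices, with the element height supplying the dependence of $F$ on the second component of $p$.

Equations (3) and (4) give a band average of $\Phi$ with a known non-negative weight. For $L\gg w\gg1/k$ and a spectrum that is smooth on the scale $1/w$, Eq. (3) reduces to

$$P_B(\tau)\simeq\frac{2\pi k^2L}{c^2}\int\Phi(0,q,\tau)R(q)\,d^2q,\qquad R(q)=\int G(p)F(p+q)\,d^2p.\tag{12}$$

At $K_x=0$ the spectrum of the vorticity across the beam is exactly $q^2\Phi$, with no assumption of isotropy. A windowed Fourier transform over $|\tau|\lesssim w/U$ gives the joint wave number and frequency spectrum, with frequency resolution of order $U/w$. For isotropic flow $\Phi(0,q,0)=E(q)/4\pi q^2$, which yields the three-dimensional energy spectrum.

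To compare ranges of validity, consider Kolmogorov scaling. The total phase variance is then $\sigma^2\sim\beta^2(\ell/w)^{5/3}$, and the Rytov variance is $\sigma_R^2\sim\beta^2(L/kw^2)^{5/6}$. Both can be arbitrarily large at fixed small $\beta$. Fix the scattering angle $\theta=1/kw$ and put $\Lambda=(v_{\rm rms}/c\theta)(L/\ell)^{1/2}$. The conditions $\sigma\ll1$, $\sigma_R\ll1$ and $\beta\ll1$ become

$$\frac w\ell\gg\Lambda\ \ \text{(Born)},\qquad \frac w\ell\gg\Lambda^{12/7}\Big(\frac{\theta L}{\ell}\Big)^{5/7}\ \ \text{(Rytov)},\qquad \frac w\ell\gg\Lambda^6\ \ \text{[Eq. (4)]}.\tag{13}$$

At Mach number $0.01$, with $\theta=0.1$ and $L=7\ell$, these thresholds are about $0.3$, $0.08$ and $3\times10^{-4}$.

In the water flow of Ref. [1] at $Re=1.2\times10^6$, one has $v_{\rm rms}=0.6$ m/s, dissipation $\epsilon=8.5$ W/kg, $L=290$ mm and $\ell\approx40$ mm. At 7 MHz this gives $\sigma\sim1.3$. Taking $u\sim(\epsilon w)^{1/3}/c$ gives $\beta\sim0.07$ for $w=1$ mm. These figures are orders of magnitude, since we have not evaluated $C$. Intermittency enters through the ratio of $u$ to the rms Mach number at scale $w$, and the cube of that ratio multiplies the bound on the relative error.

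The range $\beta\lesssim1$ cannot be extended in order of magnitude, because $|P|\le\max F$ while $P_B(0)\sim\beta^2$. Nor can any nonlinear formula dispense with control of the higher moments. To see this, multiply the flow by an independent factor equal to $\delta^{-1/2}$ with probability $\delta$, and to zero otherwise. The spectrum is unchanged, but $|P|\le\delta\max F$ becomes as small as we please. The assumptions that remain are Eq. (1), homogeneity and conditions (a)–(c), which we have not derived from the Navier–Stokes equations.

Finally, the three-dimensional treatment may explain the low Kolmogorov constant, 0.8 to 0.9, reported in Ref. [1]. There the energy spectrum was computed as $3\pi\Omega(q)/2q$ from the planar spectrum $\Omega$ of the normal vorticity. For a thin slice of isotropic turbulence, $\Omega(q)=q^2\int E(K)\,dq'/4\pi K^2$ with $K^2=q^2+q'^2$. In the inertial range that prescription returns

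$$\frac38\,E(q)\int_{-\infty}^{\infty}(1+s^2)^{-11/6}ds\approx0.63\,E(q).$$

The usual constant 1.5 would thus appear as 0.95, and averaging over the beam thickness lowers it further.

---

[1] S. Seifer and V. Steinberg, arXiv:nlin/0408029 (2004).

[2] S. Seifer and V. Steinberg, arXiv:nlin/0401004 (2004).

[3] R. H. Kraichnan, J. Acoust. Soc. Am. **25**, 1096 (1953); F. Lund and C. Rojas, Physica D **37**, 508 (1989).

[4] C. Poulain *et al.*, arXiv:cond-mat/0510305 (2005).

[5] G. Prabhudesai, S. Perrard, F. Pétrélis and S. Fauve, EPL **140**, 43001 (2022).

[6] V. I. Tatarskii, *The Effects of the Turbulent Atmosphere on Wave Propagation* (IPST, Jerusalem, 1971); V. E. Ostashev and D. K. Wilson, *Acoustics in Moving Inhomogeneous Media*, 2nd ed. (CRC Press, 2015).

[7] A. C. Fannjiang, arXiv:math-ph/0304024 (2003).

[8] L. Borcea, J. Garnier and K. Sølna, arXiv:1806.06217 (2018).

[9] G. Bal and A. Nair, arXiv:2409.09514 (2024).

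[10] M. V. Tinin, Waves Random Media **14**, 97 (2004); H. Sato, Solid Earth **10**, 275 (2019), and references therein.

[11] V. I. Tatarskii and V. U. Zavorotnyi, J. Opt. Soc. Am. A **2**, 2069 (1985); D. K. Wilson, Army Research Laboratory Report ARL-TR-1002 (1996).

[12] H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes* (MIT Press, 1984).
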